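\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,decorations.markings}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Planar Embedding of Okamura-Seymour Quasimetrics\\ by Plotting Distance Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{Okamura-Seymour quasimetric} records the distances among $k$ terminals on the outer face of a planar digraph. Le, Tierno, and Yang~\cite{LTY26} showed that such a digraph can be constructed from the distances in polynomial time. Their algorithm runs the ellipsoid method on a sequence of exponentially large linear programs, and its analysis depends on an existence theorem of Chen and Tan~\cite{CT25}.

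We give a short, direct proof. For each terminal, plot the normalized distances to it as a polygonal curve. These $k$ curves, together with $k$ vertical segments, already form the required digraph. The proof uses no linear programming and does not assume the Chen-Tan theorem, which for finite distances comes out as a by-product. The digraph has $O(k^2)$ vertices and edges, which is optimal and improves the earlier bound of $O(k^6)$.
\end{abstract}

\section{Introduction}

\paragraph{Planar metrics} are the finite metrics that arise as distances among chosen vertices of an edge-weighted planar graph. Recognizing them is NP-hard~\cite{DKK26}. The picture changes when the chosen vertices must lie on the outer face. The resulting \emph{Okamura-Seymour metrics} are characterized by a four-point condition~\cite{HLST88,CO20}. Chang and Ophelders~\cite{CO20} realize them by an explicit graph of quadratic size, and Chen, Pylyavskyy, and Tan~\cite{CPT26} compute realizations with the fewest edges.

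\paragraph{Okamura-Seymour quasimetrics} are the directed version. A \emph{quasimetric} $(T,\delta_T)$ has nonnegative distances, satisfies $\delta_T(t,t)=0$, and obeys the triangle inequality; it need not be symmetric. All distances in $T$ are finite in this paper. A \emph{planar embedding} of $(T,\delta_T)$ is a plane digraph $G$ with nonnegative edge weights that has the \emph{terminals} $T$ on its outer face and satisfies $\delta_G(p,t)=\delta_T(p,t)$ for all $p,t\in T$. The quasimetric is \emph{Okamura-Seymour} if it has a planar embedding.

\begin{problem}\label{prob:main}
From the distances of an Okamura-Seymour quasimetric alone, compute a planar embedding in polynomial time.
\end{problem}

Chen and Tan~\cite{CT25} characterized these quasimetrics, gave a recognition algorithm, and proved that $O(|T|^6)$ vertices suffice. Their proof does not produce the embedding efficiently. Le, Tierno, and Yang~\cite[Theorem 1]{LTY26} solved Problem~\ref{prob:main}, with a running time whose exponent they estimate at about $15$. We give a new proof of their theorem, with better bounds.

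\begin{theorem}\label{thm:main}
Given an Okamura-Seymour quasimetric $(T,\delta_T)$ on $k$ terminals with distances in $\{0,1,\ldots,W\}$, a planar embedding can be computed in time $\poly(k,\log W)$. The algorithm performs $O(k^4)$ arithmetic operations on numbers of $O(\log(k+W))$ bits. The embedding has at most $\frac32k^2$ vertices and at most $3k(k-1)$ edges, and its weights lie in $\{0,1,\ldots,W\}$.
\end{theorem}

The order of the terminals around the outer face is not part of the input. We find one with the classical consecutive-ones algorithm~\cite{BL76}, which is the only result we cite for the proof. Section~\ref{sec:order} shows that the construction also gives the Chen-Tan characterization, and that its number of edges is within a factor of $3$ of the worst-case optimum.

\subsection{Technical ideas: Proof overview of Theorem~\ref{thm:main}}

In a circular ordering $\sigma$ of $T$, two distinct terminals $p,s$ divide the remaining terminals into two arcs. The quasimetric has the \emph{Monge property} with respect to $\sigma$ if
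\begin{equation}\label{eq:monge}
\delta_T(p,t)+\delta_T(q,s)\le \delta_T(p,s)+\delta_T(q,t)
\quad\text{whenever $q$ and $t$ lie on different arcs between $p$ and $s$.}
\end{equation}
It is well known that this property is necessary. Draw a planar embedding in a disk with the terminals on the boundary, and let $\sigma$ be their order. Shortest paths from $p$ to $s$ and from $q$ to $t$ then share a vertex, and exchanging their suffixes gives~\eqref{eq:monge}. The difficulty lies in going from~\eqref{eq:monge} back to a graph.

\paragraph{Path insertion.} The earlier proofs add one curve to the drawing for each ordered pair of terminals. Chen and Tan~\cite{CT25} show, by LP duality and an induction over partial routes, that the next curve can always be routed so that suitable weights still exist. Le, Tierno, and Yang~\cite{LTY26} find such a route face by face. They test each step with an exponential-size linear program, and they sparsify the graph after each insertion. Some dependence on the input is unavoidable: no fixed graph with a fixed system of shortest paths serves all directed instances~\cite[Section 1.2]{CT25}.

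\paragraph{Our ideas.} We let the distances supply the coordinates of the drawing. Fix a terminal $r$, and for each terminal $t$ plot the function $p\mapsto\delta_T(p,t)-\delta_T(r,t)$ as a curve $C_t$. At abscissa $t$ this curve is the lowest one, and we put terminal $t$ there. A traveler may climb vertically above any terminal, paying the height gained, and may ride any curve $C_s$ toward $s$ for free. See Figure~\ref{fig:example}.

The intended route from $p$ to $t$ climbs to $C_t$ and then rides it. Riding another curve $C_s$ cannot help, because the Monge property says that \emph{while $C_s$ is below $C_t$, the gap between them never shrinks in the direction of $s$}. So the whole initial gap has to be paid for by climbing. This gives the correct distances up to an additive term at each endpoint, and a reweighting removes these terms.

\paragraph{Sources of the ingredients.} The plotted functions are the \emph{normalized distance profiles} of Le and Wulff-Nilsen~\cite{LW24}, which build on work of Li and Parter~\cite{LP19}. Zheng and Prigan~\cite{ZP26} view them as curves and prove, for use in a diameter algorithm, that any two cross at most once. Our Lemma~\ref{lm:exists} is a close relative of their result, and the crossing bound in Lemma~\ref{lm:size} is an instance of it. Ruling out shortcuts with one potential per terminal is standard and underlies directed tight spans~\cite{HK12}. The reweighting is Johnson's~\cite{Joh77}. Consecutive ones were used to find circular orderings of symmetric distances in~\cite{CFT96}. When the sources and sinks occupy two disjoint arcs, planar realizations of Monge matrices were already known~\cite{GN18,CO20}. What is new here, as far as we know, is that the plot of the profiles is itself a planar embedding.

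\section{A Polynomial Time Algorithm}\label{sec:alg}

\paragraph{Notation.} Write $d=\delta_T$ and fix an arbitrary terminal $r$. For $s,t\in T$, define the \emph{profile} $h_t$ and the \emph{gap} $g_{s,t}$ on $T$ by
\[
h_t(p)=d(p,t)-d(r,t),\qquad g_{s,t}(p)=h_t(p)-h_s(p).
\]
Note that $g_{s,t}(r)=0$. The triangle inequality gives, for all $p,s,t\in T$,
\begin{align}
h_t(p)-h_p(p)&=d(r,p)+d(p,t)-d(r,t)\ \ge\ 0,\label{eq:lowest}\\
g_{s,t}(s)-g_{s,t}(p)&=d(p,s)+d(s,t)-d(p,t)\ \ge\ 0.\label{eq:peak}
\end{align}

\subsection{The Setup}

The construction needs only one property of the order of the terminals.

\begin{definition}[Good Ordering]\label{def:good}
A linear ordering of $T$ is \emph{good} if, whenever $g_{s,t}(p)>0$, every terminal $q$ between $p$ and $s$ (inclusive) satisfies $g_{s,t}(q)\ge g_{s,t}(p)$.
\end{definition}

\begin{lemma}\label{lm:exists}
If $d$ has the Monge property with respect to $\sigma$, then listing $\sigma$ starting from $r$ gives a good ordering.
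\end{lemma}

\begin{proof}
Let $g=g_{s,t}$ and suppose $g(p)>0$. The case $q=p$ is trivial and the case $q=s$ is~\eqref{eq:peak}, so let $q$ be strictly between $p$ and $s$. Since $g(s)\ge g(p)>0=g(r)$, we have $r\notin\{p,s\}$. As $r$ comes first in the list, $q$ and $r$ lie on different arcs of $\sigma$ between $p$ and $s$.

We have $t\neq s$ because $g_{s,s}=0$, and $t\ne p$ because $g_{s,p}(p)\le0$ by~\eqref{eq:lowest}. So $t$ lies on one of the two arcs. Rearranged, \eqref{eq:monge} says that $g(x)\ge g(p)$ for every terminal $x$ on the other arc. That arc cannot contain $r$, since $g(r)<g(p)$. Hence it contains $q$.
\end{proof}

To find a good ordering we use the following theorem. An \emph{interval} of a linear ordering is a set of consecutive elements.

\begin{theorem}[Booth and Lueker~\cite{BL76}]\label{thm:c1p}
Given subsets $A_1,\ldots,A_m$ of a $k$-element set, one can find a linear ordering in which every $A_i$ is an interval, or report that there is none, in time $O(k+m+\sum_i|A_i|)$.
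\end{theorem}

\begin{lemma}\label{lm:find}
An ordering is good if and only if each of the sets
\[
A(s,t,p)=\{q\in T: g_{s,t}(q)\ge g_{s,t}(p)\},\qquad\text{where } s,t,p\in T \text{ and } g_{s,t}(p)>0,
\]
is an interval. Hence a good ordering, if one exists, can be found with $O(k^4)$ operations.
\end{lemma}

\begin{proof}
The set $A=A(s,t,p)$ contains $p$, and it contains $s$ by~\eqref{eq:peak}. If it is an interval, then it contains everything between $p$ and $s$, as Definition~\ref{def:good} requires. Conversely, in a good ordering $A$ contains everything between $s$ and any $p'\in A$, because $g_{s,t}(p')\ge g_{s,t}(p)>0$. So $A$ is an interval. There are at most $k^3$ sets, and we apply Theorem~\ref{thm:c1p} to them.
\end{proof}

\subsection{Drawing the Graph}

\begin{tcolorbox}[colback=white,colbacktitle=gray,coltitle=white,colframe=gray,title={\textsc{ProfileEmbedding}}]
\textbf{Input:} a quasimetric $(T,d)$ and a good ordering of $T$.\\
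\textbf{Output:} a planar embedding $(G,w)$ of $(T,d)$.
\begin{enumerate}
\item \textbf{Curves.} Name the terminals $1,\ldots,k$ in the given order. Extend each $h_t$, and with it each $g_{s,t}$, to the real interval $[1,k]$ by linear interpolation. Let $C_t$ be the curve $y=h_t(x)$. Place terminal $t$ at the point $z_t=(t,h_t(t))$, and direct $C_t$ toward $z_t$ from both sides.
\item \textbf{Verticals.} For each $p\in T$, let $L_p$ be the segment from $z_p$ up to $(p,\max_t h_t(p))$, directed upward.
\item \textbf{Graph.} The vertices of $G$ are the points $(p,h_t(p))$ for $p,t\in T$, and the \emph{crossings}: points of non-integer abscissa where two curves of different slopes meet. The vertices cut each $C_t$ and each $L_p$ into directed edges.
\item \textbf{Costs.} An edge $e$ of a vertical has cost $c(e)$ equal to its length. An edge of a curve has cost $0$. Let $\dist_c$ denote distance under these costs.
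\item \textbf{Weights.} For each vertex $v$ and each edge $e=(u,v)$, set
\[
\mu(v)=\min_{t\in T}\bigl\{\dist_c(v,z_t)+d(r,t)\bigr\},\qquad w(e)=c(e)+\mu(v)-\mu(u).
\]
\end{enumerate}
\end{tcolorbox}

Every vertex lies on some curve and therefore reaches a terminal, so $\mu$ is finite.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.3cm,y=0.62cm,thick,
  mid/.style={postaction={decorate},decoration={markings,mark=at position #1 with {\arrow{Stealth}}}}]
\draw[line width=6pt,yellow!60,line join=round] (4,-2)--(4,0)--(3,-1)--(2,-3);
% verticals
\draw[gray,dashed,mid=0.35] (2,-3)--(2,2);
\draw[gray,dashed,mid=0.55] (3,-3)--(3,3);
\draw[gray,dashed,mid=0.75] (4,-2)--(4,3);
% curve 1
\draw[mid=0.5] (4,3)--(3,3);
\draw[mid=0.5] (3,3)--(2,2);
\draw[mid=0.5] (2,2)--(1,0);
% curve 2
\draw[red,mid=0.5] (1,0)--(2,-3);
\draw[red,mid=0.3] (4,0)--(3,-1);
\draw[red,mid=0.75] (3,-1)--(2,-3);
% curve 3
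\draw[blue,mid=0.7] (1,0)--(2,0);
\draw[blue,mid=0.35] (2,0)--(3,-3);
\draw[blue,mid=0.65] (4,-1)--(3,-3);
% curve 4
\draw[green!50!black,mid=0.7] (1,0)--(2,1);
\draw[green!50!black,mid=0.5] (2,1)--(3,1);
\draw[green!50!black,mid=0.3] (3,1)--(4,-2);
% vertices
\foreach \a/\b in {2/2,2/1,2/0,3/3,3/1,3/-1,4/3,4/0,4/-1,2.6/-1.8,3.5/-0.5,3.8/-1.4}
  \node[circle,fill,inner sep=1.2pt] at (\a,\b) {};
\foreach \a/\b in {1/0,2/-3,3/-3,4/-2}
  \node[circle,draw,fill=white,inner sep=2pt,label=below:$z_{\a}$] at (\a,\b) {};
\node[right] at (4.03,3) {$C_1$};
\node[right,red] at (4.03,0) {$C_2$};
\node[right,blue] at (4.03,-1) {$C_3$};
\node[above,green!50!black] at (2.75,1) {$C_4$};
\node at (5.5,0) {$d=\begin{pmatrix}0&3&3&2\\2&0&3&3\\3&2&0&3\\3&3&2&0\end{pmatrix}$};
\end{tikzpicture}
\caption{The graph for a quasimetric on four terminals, with $r=1$. Row $p$, column $t$ of the matrix is $d(p,t)$. Curves are solid and verticals are dashed. The highlighted path from $z_4$ to $z_2$ has cost $2=d(1,4)+d(4,2)-d(1,2)$. After reweighting, its weight is $d(4,2)=3$.}
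\label{fig:example}
\end{figure}

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lm:plane}
$G$ is a plane digraph with $z_1,\ldots,z_k$ on its outer face, in this order.
\end{lemma}

\begin{proof}
The curves meet the verticals only at vertices. Within a strip $p\le x\le p+1$ the curves are straight, so two of them either coincide, or are disjoint, or meet in a single point, which is a vertex. Thus two edges either occupy the same segment or share at most an endpoint. Edges that occupy the same segment are drawn side by side. By~\eqref{eq:lowest}, the lower envelope of the curves passes through $z_1,\ldots,z_k$. Nothing is drawn below this envelope, so it lies on the boundary of the outer face.
\end{proof}

For $p,t\in T$, let $P_{p,t}$ be the path that climbs $L_p$ from $z_p$ to $(p,h_t(p))$ and then follows $C_t$ to $z_t$. It exists by~\eqref{eq:lowest}, and its cost is $h_t(p)-h_p(p)$. The next lemma is the heart of the proof.

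\begin{lemma}\label{lm:cost}
$P_{p,t}$ is a cheapest path from $z_p$ to $z_t$. Consequently,
\begin{equation}\label{eq:cost}
\dist_c(z_p,z_t)=d(r,p)+d(p,t)-d(r,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(x,y)=\max\{h_t(x)-y,\,0\}$ be the depth of the point $(x,y)$ below $C_t$. We show that along any edge, $\phi$ decreases by at most the cost of the edge.

This is clear for a vertical edge, whose cost is the increase in $y$. On a curve $C_s$ we have $\phi=\max\{g_{s,t}(x),0\}$. An edge of $C_s$ lies between two consecutive integers $a$ and $b$, where $b$ is the one nearer to $s$, and it points from $a$ toward $b$. The function $g_{s,t}$ is affine between $a$ and $b$. If $g_{s,t}(b)\ge g_{s,t}(a)$, then $\phi$ does not decrease along the edge. Otherwise $g_{s,t}(b)<g_{s,t}(a)\le0$, because the ordering is good, and then $\phi=0$ along the whole edge.

Summing over its edges, any path from $z_p$ to $z_t$ costs at least $\phi(z_p)-\phi(z_t)=h_t(p)-h_p(p)$, which is the cost of $P_{p,t}$. Equation~\eqref{eq:cost} now follows from~\eqref{eq:lowest}.
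\end{proof}

\begin{lemma}\label{lm:weight}
The weights $w$ are nonnegative, and $\delta_G(z_p,z_t)=d(p,t)$ for all $p,t\in T$. Moreover, $P_{p,t}$ is a shortest path under $w$.
\end{lemma}

\begin{proof}
For an edge $e=(u,v)$, the definition of $\mu$ gives $\mu(u)\le c(e)+\mu(v)$, so $w(e)\ge0$. At a terminal, \eqref{eq:cost} gives
\[
\mu(z_p)=\min_{t\in T}\{d(r,p)+d(p,t)\}=d(r,p).
\]
The $\mu$-terms telescope along a path, so the weight of every path from $z_p$ to $z_t$ equals its cost plus $d(r,t)-d(r,p)$. By Lemma~\ref{lm:cost}, the minimum weight is $d(p,t)$, and $P_{p,t}$ attains it.
\end{proof}

\begin{lemma}\label{lm:size}
$G$ has at most $k^2+\binom k2$ vertices and at most $3k(k-1)$ edges.
\end{lemma}

\begin{proof}
If $C_s$ and $C_t$ cross at an abscissa in $(p,p+1)$, then one of $p,p+1$ lies in $\{q\in T:g_{s,t}(q)>0\}$ and the other in $\{q\in T:g_{t,s}(q)>0\}$. These two sets are disjoint, and by Lemma~\ref{lm:find} they are intervals. So there is at most one such $p$, and each pair of curves creates at most one crossing. There are at most $k^2$ other vertices.

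A crossing that lies on $C_t$ is a crossing of $C_t$ with some other curve. So $C_t$ contains at most $k+(k-1)$ vertices and has at most $2(k-1)$ edges. Each vertical has at most $k-1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An Okamura-Seymour quasimetric satisfies~\eqref{eq:monge} for some $\sigma$, so it has a good ordering by Lemma~\ref{lm:exists}. We find a good ordering by Lemma~\ref{lm:find} and run \textsc{ProfileEmbedding}. The output is a planar embedding by Lemmas~\ref{lm:plane} and~\ref{lm:weight}, and Lemma~\ref{lm:size} bounds its size.

All costs are integers, and hence so are all weights. Every edge of $C_t$ lies on $P_{1,t}$ or $P_{k,t}$, and every edge of $L_p$ lies on some $P_{p,t}$. These paths have weight at most $W$, so each edge does too.

Finding the ordering takes $O(k^4)$ operations. Testing every pair of curves in every strip finds the crossings with $O(k^3)$ operations. Their coordinates are ratios of integers of $O(\log(k+W))$ bits. Sorting the vertices along the curves and verticals, and the edges around each vertex, takes $O(k^2\log k)$ operations. So does computing $\mu$, by one run of Dijkstra's algorithm on the reversed graph with initial label $d(r,t)$ at each $z_t$.
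\end{proof}

\section{OS Embedding with a Prescribed Ordering}\label{sec:order}

The lemmas above use neither integrality nor the existence of an embedding. They therefore also prove the characterization of Chen and Tan~\cite[Theorem 1]{CT25} for finite distances, with a quadratic size bound.

\begin{theorem}\label{thm:order}
A quasimetric on $k$ terminals has a planar embedding with the terminals in a given circular order $\sigma$ if and only if it has the Monge property with respect to $\sigma$. In that case it has such an embedding with at most $3k(k-1)$ edges.
\end{theorem}

\begin{proof}
Necessity was shown after~\eqref{eq:monge}. For sufficiency, run \textsc{ProfileEmbedding} on the ordering from Lemma~\ref{lm:exists}, reflect the drawing if needed, and apply Lemmas~\ref{lm:plane}, \ref{lm:weight}, and~\ref{lm:size}.
\end{proof}

\begin{remark}
\upshape
As in the undirected case~\cite{CO20}, quadratic size is necessary: some inputs need $k(k-1)$ edges. View a quasimetric as a point of $\mathbb R^{k(k-1)}$. The Euclidean distances among $k$ points on a circle are positive and satisfy all nontrivial triangle and Monge inequalities strictly. By Theorem~\ref{thm:order}, the Okamura-Seymour quasimetrics therefore contain a nonempty open set. On the other hand, once a digraph and its shortest paths are fixed, the distances are linear in the edge weights. So the quasimetrics realized with fewer than $k(k-1)$ edges lie in finitely many proper linear subspaces. The open set has a rational point outside all of them, and scaling makes this point integral.
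\end{remark}

\paragraph{AI Disclosure.} This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{BL76}
Kellogg~S. Booth and George~S. Lueker.
\newblock Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\newblock {\em Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{CO20}
Hsien-Chih Chang and Tim Ophelders.
\newblock Planar emulators for Monge matrices.
\newblock In {\em Canadian Conference on Computational Geometry (CCCG)}, pages 141--147, 2020.

\bibitem{CPT26}
Yu~Chen, Pavlo Pylyavskyy, and Zihan Tan.
\newblock Paths and intersections: Repelling pairs.
\newblock arXiv:2607.02883, 2026.

\bibitem{CT25}
Yu~Chen and Zihan Tan.
\newblock Paths and intersections: Characterization of quasi-metrics in directed Okamura-Seymour instances.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2025. arXiv:2410.19246.

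\bibitem{CFT96}
George Christopher, Martin Farach, and Michael Trick.
\newblock The structure of circular decomposable metrics.
\newblock In {\em European Symposium on Algorithms (ESA)}, 1996.

\bibitem{DKK26}
Anubhav Dhar, Debajyoti Kar, S\'andor Kisfaludi-Bak, Hung Le, Bart{\l}omiej Lewandowski, and Karol W{\c e}grzycki.
\newblock Metric planarity testing is hard.
\newblock arXiv:2610.15682, 2026.

\bibitem{GN18}
St\'ephane Gaubert and Adi Niv.
\newblock Tropical totally positive matrices.
\newblock {\em Journal of Algebra}, 515, 2018. arXiv:1606.00238.

\bibitem{HK12}
Hiroshi Hirai and Shungo Koichi.
\newblock On tight spans for directed distances.
\newblock {\em Annals of Combinatorics}, 16, 2012.

\bibitem{HLST88}
C.~A.~J. Hurkens, L\'aszl\'o Lov\'asz, Alexander Schrijver, and \'Eva Tardos.
\newblock How to tidy up your set-system?
\newblock In {\em Combinatorics}, Colloquia Mathematica Societatis J\'anos Bolyai 52, pages 309--314. North-Holland, 1988.

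\bibitem{Joh77}
Donald~B. Johnson.
\newblock Efficient algorithms for shortest paths in sparse networks.
\newblock {\em Journal of the ACM}, 24(1):1--13, 1977.

\bibitem{LTY26}
Hung Le, Hector Tierno, and Shuang Yang.
\newblock Planar embedding of Okamura-Seymour quasimetrics in polynomial time with an application to distributed SSSP.
\newblock arXiv:2606.31192, 2026.

\bibitem{LW24}
Hung Le and Christian Wulff-Nilsen.
\newblock VC set systems in minor-free (di)graphs and applications.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 5332--5360, 2024.

\bibitem{LP19}
Jason Li and Merav Parter.
\newblock Planar diameter via metric compression.
\newblock In {\em ACM Symposium on Theory of Computing (STOC)}, pages 152--163, 2019.

\bibitem{ZP26}
Da~Wei Zheng and Daniel Prigan.
\newblock Faster planar diameter using pseudoline envelopes.
\newblock arXiv:2611.05019, 2026.

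\end{thebibliography}

\end{document}
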